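\documentclass[twocolumn,aps,amsmath,amssymb,prd]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}
\title{A Lower Bound on the Mass of Topological Dark Matter in the Little Higgs Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The skyrmion of the $SU(N)/SO(N)$ model, $N\geq4$, carries a $Z_2$ charge, to which the usual Bogomolny argument does not apply. Existing values for its mass come from trial fields and are upper bounds. We show that the charge forces a zero mode of an auxiliary Dirac operator, and deduce a Bogomolny-type inequality with the best possible constant. This determines the soliton mass exactly on a sufficiently small three-sphere. In flat space we prove the stronger bound $M>91.9\,f/e$ for all $N\geq4$, without assuming any symmetry. The lightest known solution has mass $103.1\,f/e$, so no configuration can be lighter than it by more than 11\%. The same argument raises Faddeev's bound for the unit-charge soliton of the ordinary Skyrme model by a factor of $1.097$.
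\end{abstract}

\maketitle

Dark matter has survived from the early Universe to the present day, and a theory of it must explain this long life. Topology offers one explanation. When a symmetry $G$ breaks to a subgroup $H$ and $\pi_3(G/H)$ is non-trivial, there are localized configurations, the skyrmions \cite{Skyrme}, that cannot unwind. The littlest Higgs model \cite{LH} is built on $SU(5)/SO(5)$, whose third homotopy group is $Z_2$. Skyrmions of little Higgs models were proposed as dark matter by Murayama and Shu \cite{MS} and by Joseph and Rajeev \cite{JR}.

The first thing to know about such a particle is its mass. Ref.~\cite{JR} obtained $102.8\,f/e$ from a spherically symmetric ansatz, where $f$ is the symmetry breaking scale and $e$ is the Skyrme constant. Gillioz, von Manteuffel, Schwaller and Wyler \cite{GMSW} noticed that this ansatz has winding number two, and so is trivial in $Z_2$. They found a solution with the correct charge. Its mass is $145.8\,f/e$ with their kinetic coefficient $f^2/4$, or $103.1\,f/e$ with the coefficient $f^2/8$ of Ref.~\cite{JR}, which we adopt.

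Gillioz \cite{Gillioz} extended this solution to all $N\geq4$. He remarked that there is no proof that it is the lightest one, and that the Bogomolny bound fails because the topological current vanishes identically on the coset. An ansatz can only bound the mass from above, so a much lighter soliton of another shape has not been excluded. The known refinements \cite{Harland,AW} of Faddeev's bound \cite{Faddeev} use an integer charge. So do the recent sharp results for the Hopf soliton \cite{GLZ,WZ}, which is the case $N=2$. In this paper we obtain lower bounds for the $Z_2$ charge.

The field $\Phi$ takes values in the space ${\cal M}_N=SU(N)/SO(N)$ of symmetric matrices in $SU(N)$, with $N\geq4$. Put
\beq
L_i=\Phi^\dagger\partial_i\Phi,\qquad G_{ij}=[L_i,L_j],
\eeq
and write $|L|^2=\sum_i\tr L_i^\dagger L_i$ and $|G|^2=\sum_{i<j}\tr G_{ij}^\dagger G_{ij}$. The static energy is
\beq
\label{energy}
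E(\Phi)=\int\Big(\frac{f^2}{8}|L|^2+\frac{1}{16e^2}|G|^2\Big).
\eeq
We use the $SU(N)$-invariant form of the Skyrme term, as in Refs.~\cite{GMSW,Gillioz}. Gauge fields are switched off until the last section.

On $R^3$ we admit all smooth fields of finite energy that have bounded gradient and tend to a constant at infinity. We call a field {\it charged} if it represents the non-trivial element of $\pi_3({\cal M}_N)=Z_2$ \cite{BCP}. The mass $M$ is the infimum of $E$ over charged fields. Our main result is
\beq
\label{main}
M\geq\frac{16\pi j\sqrt{4\sqrt3-1}}{3^{7/4}}\,\frac fe>91.9\,\frac fe ,
\eeq
where $j=5.13562\ldots$ is the first positive zero of the Bessel function $J_2$.

It is enough to treat fields that are constant outside a ball. Indeed, let $Y$ be coordinates on ${\cal M}_N$ centered at $\Phi(\infty)$, and multiply $Y(x)$ by a cutoff that falls from one to zero between $r=n$ and $r=2n$. The charge is unchanged. The gradients stay bounded, so the energy in the region $r>n$ is at most a constant times $\int_{r>n}(|\nabla Y|^2+|Y|^2/r^2)$. This tends to zero as $n\to\infty$, by Hardy's inequality. After stereographic projection we may therefore regard $\Phi$ as a smooth map on the unit sphere $S^3$.

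\section{Topological Charge and a Zero Mode}

For an anti-Hermitian $N\times N$ gauge potential $A$ on $S^3$, let $D_A=-i\sigma_k\nabla_k$ be the Dirac operator coupled to $d+A$. It is only a tool; we add no fermions to the model. We claim that {\it if $\Phi$ is charged, then $D_{sL}$ has a zero mode for some $s\in[0,\frac12]$.}

We use the spectral flow, the net number of eigenvalues that cross zero along a path of operators with invertible ends. It is additive, and it vanishes around any loop in the affine space of potentials. Along a path from $0$ to $h^{-1}dh$, with $h:S^3\to SU(N)$, it equals the winding number of $h$ up to sign \cite{APS}. The free operator $D_0$ is invertible.

Spectral flow was used to force small eigenvalues by Vafa and Witten \cite{VW}, and to prove curvature inequalities by Li, Su and Wang \cite{LSW}. Zero modes forced by a discrete symmetry are also known for sphalerons \cite{EYM}. In our case the flow from $0$ to $L$ vanishes, and the charge shows up only on half of this path.

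Every $SO(N)$ bundle on $S^3$ is trivial, so $\Phi=gg^T$ for a smooth $g:S^3\to SU(N)$. The projection $g\mapsto gg^T$ induces a homomorphism $Z\to Z_2$ on $\pi_3$. Hence $g$ has odd winding number when $\Phi$ is charged, and so does its complex conjugate $\bar g$. With $\omega=g^\dagger dg$, the gauge transformation $\bar g$ takes $sL$ to
\beq
A_s=\bar g^{-1}(sL)\bar g+\bar g^{-1}d\bar g=(1-s)\bar\omega+s\omega .
\eeq
The midpoint $A_{1/2}$ is real.

Suppose that $D_{A_s}$ is invertible for all $s\in[0,\frac12]$, and go around the triangle
\beq
0\;\to\;A_0\;\to\;A_{1/2}\;\to\;0 .
\eeq
On the first side the spectral flow is odd, since $A_0=\bar g^{-1}d\bar g$. On the second it is zero by assumption. The third side consists of real potentials. For these, $D_A$ commutes with the antiunitary operator $T$ given by complex conjugation followed by $i\sigma_2$, and $T^2=-1$. All eigenvalues then have even multiplicity (Kramers degeneracy), so the flow on the third side is even. The total cannot vanish, and this contradiction proves the claim.

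Next we turn the zero mode $\psi$ into a scalar inequality. Here we follow the argument of Frank and Loss \cite{FL} for abelian magnetic fields, which is related to Hijazi's inequality \cite{Hijazi}. In an orthonormal frame define
\beq
K=-\sum_{i<j}\sigma_i\sigma_j\otimes G_{ij},\qquad V=\frac18\|K\| ,
\eeq
where $\|K\|$ is the operator norm of this Hermitian matrix. The field strength of $sL$ is $-s(1-s)G_{ij}$, and the scalar curvature of $S^3$ is $6$. The Lichnerowicz formula for the square of the Dirac operator thus gives
\beq
\label{lich}
\nabla^*\nabla\psi+\tfrac32\psi=s(1-s)K\psi .
\eeq

Let $\rho=(|\psi|^2+\epsilon^2)^{1/2}$. Pair Eq.~(\ref{lich}) with $\psi/\rho$ and integrate by parts. Since $s(1-s)\leq\frac14$,
\beq
\label{paired}
\int\frac{|\nabla\psi|^2-|\nabla\rho|^2}{\rho}\leq\int\Big(2V-\frac32\Big)\frac{|\psi|^2}{\rho}.
\eeq
At any point, take the first axis along $\nabla\rho$, so that $|\nabla\rho|\leq|\nabla_1\psi|$. The Dirac equation implies
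\beq
|\nabla_1\psi|^2\leq2|\nabla_2\psi|^2+2|\nabla_3\psi|^2 ,
\eeq
and hence $|\nabla\psi|^2\geq\frac32|\nabla\rho|^2$. The left side of Eq.~(\ref{paired}) is therefore at least $2\int|\nabla\sqrt\rho|^2$. On the right side, $|\psi|^2/\rho$ differs from $\rho$ by at most $\epsilon$. Also $\int\rho\geq\int|\psi|>0$.

Taking $\sqrt\rho$ as a trial function and letting $\epsilon\to0$, we see that the lowest eigenvalue of $-\nabla^2+\frac34-V$ is not positive. As $V$ is continuous, the ground state $u$ is a positive $C^1$ function, and
\beq
\label{scalarS}
\int_{S^3}\Big(|\nabla u|^2+\frac34u^2\Big)\leq\int_{S^3}Vu^2 .
\eeq

The metric of the sphere is $\Omega^2dx^2$ with $\Omega=2/(1+r^2)$. Passing to the flat metric multiplies $V$ by $\Omega^2$. If we also multiply $u$ by $\Omega^{1/2}$, the covariance of the conformal Laplacian gives
\beq
\label{scalarR}
\int_{R^3}|\nabla u|^2\leq\int_{R^3}Vu^2 ,
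\eeq
with $u>0$ and $u\to0$ at infinity. The $Z_2$ charge has become a condition on the strength of an ordinary potential well.

\section{An Algebraic Inequality}

We now compare $K$ with the energy density. We will show that at every point
\begin{align}
\|K\|^2&\leq\tfrac34|G|^2,\label{algA}\\
\|K\|^3&\leq\tfrac38|L|^2|G|^2,\label{algB}\\
\|K\|&\leq\kappa|L|^2,\qquad\kappa=\frac{3}{4\sqrt3-1}=0.506\ldots\label{algC}
\end{align}

At the given point write $\partial_i\Phi=g(iX_i)g^T$. The matrix $X_i$ is symmetric because $\Phi$ is. It is Hermitian because $L_i=\bar g(iX_i)\bar g^{-1}$ is anti-Hermitian. So $X_i$ is real, and $K$ is unitarily equivalent to
\beq
\label{KX}
\sum_{i\neq j}\sigma_i\sigma_j\otimes X_iX_j .
\eeq
We regard this as a real symmetric operator on $C^2\otimes C^N=R^4\otimes R^N$. The operators $I_k=i\sigma_k$ act on $R^4$ as orthogonal antisymmetric matrices, and $I_1I_2=-I_3$, cyclically.

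A unit vector has a singular value decomposition
\beq
\psi=\sum_{a=0}^3\nu_a\,\xi_a\otimes v_a ,\qquad p_a=\nu_a^2,\qquad\sum_ap_a=1,
\eeq
with $\nu_a\geq0$ and orthonormal sets $\xi_a\in R^4$, $v_a\in R^N$. We extend the $v_a$ to an orthonormal basis $v_0,\dots,v_{N-1}$, and take all matrix elements in this basis.

The vectors $I_k\xi_0$ form an orthonormal basis of $\xi_0^\perp$. A simultaneous rotation of the $\sigma_k$ and the $X_k$ leaves Eq.~(\ref{KX}), $|L|$ and $|G|$ unchanged. So we may assume $I_k\xi_0=\pm\xi_k$, and then
\beq
I_k\xi_a=\pm\xi_{a\oplus k}.
\eeq
Here $\oplus$ is binary addition without carry on $\{0,1,2,3\}$; for example, $1\oplus2=3$ and $a\oplus a=0$. The signs will not matter.

Let $Q$ be the expectation value of Eq.~(\ref{KX}) in $\psi$, and let $\Delta=\sum_a(p_a-\frac14)^2$. With $C_1=[X_2,X_3]$ and cyclically,
\beq
Q=\sum_{k=1}^3\sum_{a=0}^3\pm\nu_a\nu_{a\oplus k}(C_k)_{a\oplus k,a}.
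\eeq
Since $\sum_{a\neq b}p_ap_b=\frac34-\Delta$, the Schwarz inequality gives
\beq
\label{QG}
Q^2\leq\big(\tfrac34-\Delta\big)|G|^2 .
\eeq
This proves Eq.~(\ref{algA}).

For the other two inequalities we write
\beq
Q=\sum_{i\neq j}\big\langle(I_i\otimes X_i)\psi,(I_j\otimes X_j)\psi\big\rangle .
\eeq
The component of $(I_i\otimes X_i)\psi$ along $\xi_d\otimes v_c$ is $\pm\nu_a(X_i)_{ca}$, where $a=d\oplus i$. Thus $|Q|\leq\sum_{d,c}T_{dc}$, with
\beq
T_{dc}=\sum_{a,b}\nu_a\nu_b\,|(X_{a\oplus d})_{ca}|\,|(X_{b\oplus d})_{cb}| .
\eeq
The sum runs over ordered pairs of distinct $a,b\in\{0,1,2,3\}$, both different from $d$.

We sort the $T_{dc}$ into five groups. One has $c\geq4$. The other four have $c\leq3$ and a fixed value of $c\oplus d$; such a group involves only the elements $(X_i)_{ca}$ for which $i\oplus c\oplus a$ has that value. Different groups involve disjoint sets of matrix elements, even when transposed elements are included. So we can compare each group with its own share of $|L|^2=\sum_i\tr X_i^2$.

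(i) {\it The group $c\geq4$.} By the Schwarz inequality, $T_{dc}\leq\sum_{a\neq d}(X_{a\oplus d})_{ca}^2$. Each element occurs once in the sum of these bounds and twice in $|L|^2$. The group is at most half of its share.

(ii) {\it The group $d=c$.} Put $y_{ca}=|(X_{a\oplus c})_{ca}|=y_{ac}$. From
\beq
2\nu_a\nu_by_{ca}y_{cb}\leq\tfrac12(p_a+p_b)(y_{ca}^2+y_{cb}^2)
\eeq
we get
\beq
\sum_cT_{cc}\leq\sum_{c\neq a}\frac{1+p_a-p_c}{2}\,y_{ca}^2=\frac12\sum_{c\neq a}y_{ca}^2 .
\eeq
This is again half of the share.

(iii) {\it The groups $d=c\oplus k$, for $k=1,2,3$.} Write $c'=c\oplus k$. The four indices split into two pairs $\{c,c'\}$ and $\{a,a'\}$. Put $z_c=|(X_k)_{cc}|$ and, for indices in different pairs, $y_{ca}=|(X_{a\oplus c\oplus k})_{ca}|=y_{ac}$. The share of this group is $\sum z^2+2\sum y^2$, with four $z$'s and four $y$'s. Its terms are
\beq
T_{c'c}=2\nu_cz_c(\nu_ay_{ca}+\nu_{a'}y_{ca'})+2\nu_a\nu_{a'}y_{ca}y_{ca'} .
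\eeq
For any $t>0$, the first term is at most
\beq
z_c^2/t+t\,p_c(p_a+p_{a'})(y_{ca}^2+y_{ca'}^2).
\eeq
For any $\theta\in[0,1]$, the second is at most
\beq
[\theta p_a+(1-\theta)p_{a'}]y_{ca}^2+[\theta p_{a'}+(1-\theta)p_a]y_{ca'}^2 .
\eeq

Name the pairs so that $P=p_c+p_{c'}\leq\frac12$. We use these estimates for $T_{c'c}$ and $T_{cc'}$, and the corresponding ones with $\theta=0$ for $T_{a'a}$ and $T_{aa'}$. In the total, each $z^2$ has coefficient $1/t$, and $y_{ca}^2$ has coefficient
\beq
\Gamma=tp_c(1-P)+p_{c'}+(tP+\theta)p_a+(1-\theta)p_{a'} .
\eeq
The other three $y$'s follow by relabeling within the pairs. The group is at most its share times the largest of $1/t$ and the four values of $\Gamma/2$. We make two choices of $t$ and $\theta$.

First take $t=2$ and $\theta=0$. With $x=p_c-p_a$ and $x'=p_{c'}-p_{a'}$, we have $1-2P=-(x+x')$ and
\beq
\Gamma=1-x(x+x')\leq1+\tfrac14x'^2\leq1+\tfrac12\Delta .
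\eeq
Adding the five groups gives $|Q|\leq\frac12(1+\frac12\Delta)|L|^2$. Multiplying by Eq.~(\ref{QG}),
\beq
|Q|^3\leq\tfrac38\big(1+\tfrac12\Delta\big)\big(1-\tfrac43\Delta\big)|L|^2|G|^2 .
\eeq
The product of the two brackets is at most one, which proves Eq.~(\ref{algB}).

Next take $t=1/\kappa<2$ and $\theta=(1-tP)/2$. Then
\beq
\Gamma=tp_c(1-P)+(P-p_c)+\tfrac12(1-P)(1+tP).
\eeq
At fixed $P$ this is linear in $p_c\in[0,P]$, so we need only check the end points. At $p_c=0$ it is at most $1$, because $tP\leq1$. At $p_c=P$ it is
\beq
\tfrac12(1-P)(1+3tP)\leq\frac{(3t+1)^2}{24t}=2\kappa ,
\eeq
because $3t+1=4\sqrt3$. Since $\kappa>\frac12$, every group is at most $\kappa$ times its share. This proves Eq.~(\ref{algC}).

\section{A Bogomolny Bound}

The sharp Sobolev inequality \cite{LL} says that the left sides of Eqs.~(\ref{scalarS}) and (\ref{scalarR}) are at least $S(\int u^6)^{1/3}$, where $S=\frac34(2\pi^2)^{2/3}$. Applying H\"older's inequality to the right sides, we find
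\beq
\label{V32}
\int V^{3/2}\geq S^{3/2}=\frac{3\sqrt3\,\pi^2}{4}.
\eeq
By Eq.~(\ref{algB}), $|L||G|\geq(64/\sqrt3)V^{3/2}$. So every charged field obeys
\beq
\label{bog}
\int|L|\,|G|\geq48\pi^2,\qquad E\geq6\sqrt2\,\pi^2\frac fe .
\eeq
The second inequality follows from the first, because the energy density is at least $(f/e)|L||G|/(4\sqrt2)$. The integrals in Eqs.~(\ref{V32}) and (\ref{bog}) are scale invariant, so these results hold on $R^3$ and on a sphere of any radius.

To see that the constant is the best possible, we use the embedding of Refs.~\cite{GMSW,Gillioz}. For an $SU(n)$-valued field $U$ with $2n\leq N$, set
\beq
\label{embed}
\Phi_U=\begin{pmatrix}0&iU&0\\ iU^T&0&0\\0&0&1_{N-2n}\end{pmatrix}.
\eeq
This equals $h\Phi_1h^T$ with $h=\mathrm{diag}(U,1_{N-n})$, so it is charged when $U$ has odd winding number. Its current is block diagonal, with blocks $(dU\,U^\dagger)^T$, $U^\dagger dU$ and $0$. Hence $|L|^2$ and $|G|^2$ are twice the corresponding quantities for $U$.

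Let space be a sphere of radius $R$, and let $U$ be its standard identification with $SU(2)$. Then $|L|^2=12/R^2$ and $|G|^2=48/R^4$. The first inequality in Eq.~(\ref{bog}) is saturated for every $R$, and the second for $R=\sqrt2/(ef)$.

In fact this field minimizes the energy on all smaller spheres as well, as the identity map does in the $SU(2)$ model \cite{Manton}. Eqs.~(\ref{algA}) and (\ref{V32}) and H\"older's inequality give
\beq
\int|G|^2\geq\frac{256}{3}\int V^2\geq\frac{256}{3}\frac{S^2}{(2\pi^2R^3)^{1/3}}=\frac{96\pi^2}{R}.
\eeq
From $|L|^2\geq R|L||G|-\frac14R^2|G|^2$ we also have
\beq
E\geq\frac{f^2R}{8}\int|L||G|+\Big(\frac1{16e^2}-\frac{f^2R^2}{32}\Big)\int|G|^2 .
\eeq
For $R\leq\sqrt2/(ef)$ both coefficients are non-negative, and $\Phi_U$ saturates every step. The exact minimum over all charged fields on such a sphere is therefore
\beq
E_{\min}(R)=3\pi^2f^2R+\frac{6\pi^2}{e^2R}.
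\eeq

\section{A Stronger Bound in Flat Space}

Eq.~(\ref{bog}) gives $M>83.7\,f/e$. On $R^3$ we can do better. The wells that saturate Eq.~(\ref{V32}) have long tails, whereas the two terms of the energy balance pointwise only at one depth of the well. To exploit this we estimate $\int V\int V^2$ directly.

Replace $u$ and $V$ by their symmetric decreasing rearrangements. This does not increase $\int|\nabla u|^2$, does not decrease $\int Vu^2$, and preserves $\int V$ and $\int V^2$ \cite{LL}. So Eq.~(\ref{scalarR}) still holds. Only these two scalar functions are rearranged, and nothing is assumed about the shape of $\Phi$. Recall that $V$ is bounded and has compact support. Define
\beq
m(r)=\int_0^rV(r_1)\,r_1^2\,dr_1,
\eeq
and
\beq
\alpha=m(\infty),\qquad\beta=\int_0^\infty\frac{m'^2}{r^2}\,dr ,
\eeq
so that $\int V=4\pi\alpha$ and $\int V^2=4\pi\beta$.

Put $\eta=-ru'$, so that $u(r)=\int_r^\infty\eta(r_1)\,dr_1/r_1$. Eq.~(\ref{scalarR}) becomes
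\beq
\int_0^\infty\!\eta^2dr\leq\iint\eta(r_1)\eta(r_2)\frac{m(\min(r_1,r_2))}{r_1r_2}\,dr_1dr_2 .
\eeq
As in the Birman--Schwinger method \cite{Schwinger}, the Schwarz inequality shows that the square of the kernel has integral at least one. That is,
\beq
\label{HS}
\int_0^\infty\frac{m^2}{r^3}\,dr\geq\frac12 .
\eeq

We now bound this integral from above. Fix a radius $r_0$, and let
\beq
k=\frac{j^2}{4r_0},\qquad v(r)=\frac{J_2(2\sqrt{kr})}{r}.
\eeq
Then $v$ is smooth and positive on $[0,r_0)$ and vanishes at $r_0$. Bessel's equation reads $(r^3v')'=-kr^2v$. So the function $m_0(r)=\int_0^rv\,r_1^2dr_1$ satisfies $v'=-km_0/r^3$, and $\zeta=v/m_0$ obeys
\beq
\zeta'+r^2\zeta^2=-k/r^3 .
\eeq
An integration by parts gives
\beq
0\leq\int_0^{r_0}\!\Big(\frac{m'}{r}-r\zeta m\Big)^2dr=\int_0^{r_0}\!\Big(\frac{m'^2}{r^2}-\frac{km^2}{r^3}\Big)dr .
\eeq
There are no boundary terms, since $\zeta(r_0)=0$ and $\zeta m^2=O(r^3)$ at the origin. For $r>r_0$ we simply use $m\leq\alpha$. Eq.~(\ref{HS}) then yields
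\beq
\frac12\leq\frac{4r_0\beta}{j^2}+\frac{\alpha^2}{2r_0^2}.
\eeq
The choice $r_0=\sqrt3\,\alpha$ gives $\alpha\beta\geq j^2/(12\sqrt3)$, or
\beq
\label{VV}
\int V\int V^2\geq\frac{4\pi^2j^2}{3\sqrt3}.
\eeq

By Eqs.~(\ref{algC}) and (\ref{algA}), $|L|^2\geq8V/\kappa$ and $|G|^2\geq\frac{256}{3}V^2$. Therefore
\beq
\label{product}
\Big(\int|L|^2\int|G|^2\Big)^{1/2}\geq48\pi^2\gamma ,
\eeq
where
\beq
\gamma=\frac{8j}{3^{9/4}\pi\sqrt{2\kappa}}=1.0974\ldots
\eeq
The energy is at least twice the geometric mean of its two terms. Hence $E\geq6\sqrt2\,\pi^2\gamma f/e$, which is Eq.~(\ref{main}).

There is a consequence for the ordinary $SU(n)$ Skyrme model, $n\geq2$. Its energy is Eq.~(\ref{energy}) with $U$ in place of $\Phi$, and Faddeev's bound for unit baryon number is $3\sqrt2\,\pi^2f/e$ in this normalization. Since $E(\Phi_U)=2E(U)$, {\it every field of unit baryon number on $R^3$ has energy at least $\gamma$ times Faddeev's bound.} For the hedgehog the numerical ratio is $1.23$ \cite{ANW}. No such factor should be expected at large baryon number, where the Skyrme crystal has a ratio of about $1.04$ \cite{MSbook}.

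\section{Mass of the Soliton}

An upper bound in closed form follows from Eq.~(\ref{embed}) with
\beq
U=e^{i\chi(r)\boldsymbol\sigma\cdot\hat{\boldsymbol x}},\qquad\sin\frac\chi2=w\equiv\frac1{1+r^2}.
\eeq
This field is smooth and has unit winding number. After a dilation by $\lambda$, its energy is $2\pi f^2\lambda H_1+4\pi H_2/(e^2\lambda)$, where
\begin{align}
H_1&=\int_0^\infty\!(r^2\chi'^2+2\sin^2\chi)\,dr=\frac\pi4\big(51-32\sqrt2\big),\nn\\
H_2&=\int_0^\infty\!\sin^2\chi\Big(2\chi'^2+\frac{\sin^2\chi}{r^2}\Big)dr=\frac{621\pi}{256}.
\end{align}
To evaluate these, note that the two integrands are
\begin{align}
&32w-8w^2-8w^4-32/(2+r^2),\nn\\
&144w^5-112w^6-16w^7-16w^8,
\end{align}
and that $\int_0^\infty w^ndr=\frac\pi2(2n-3)!!/(2n-2)!!$. Minimizing over $\lambda$ gives
\beq
M\leq\frac{\pi^2}{8}\sqrt{1242\,(51-32\sqrt2)}\;\frac fe .
\eeq
For every $N\geq4$ we have thus shown analytically that
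\beq
\label{window}
91.9\,\frac fe<M<104.3\,\frac fe .
\eeq
The numerical solution of Ref.~\cite{GMSW} lowers the upper end to $103.1\,f/e$. In the normalization of that paper, our lower bound reads $129.9\,f/e$, to be compared with its $145.8\,f/e$.

In a little Higgs model part of $SU(N)$ is gauged. This lowers the mass and lets instantons change the charge \cite{GMSW}, so we can expect a bound only when the gauge field is restricted. Our proof extends to weak fields as follows. Let $W$ be a smooth $su(N)$ potential of compact support, with field strength $F$. Replace $d\Phi$ by $d\Phi+W\Phi+\Phi W^T$ in the definition of $L$, and put
\beq
\phi=\Big\|\sum_{i<j}\sigma_i\sigma_j\otimes F_{ij}\Big\|,\qquad\delta=\frac{1}{2S}\Big(\int\phi^{3/2}\Big)^{2/3}.
\eeq
Assume that $W$ can be joined to zero through potentials with $\delta<1$.

A zero mode of $D_{\bar W}$ would give Eq.~(\ref{scalarR}) with $\phi/2$ in place of $V$, and hence $\delta\geq1$. So there is none along this path. The spectral flow from $0$ to $\bar\omega$, where now $\omega=g^\dagger dg+g^\dagger Wg$, is therefore still odd. The triangle argument then gives a zero mode for some potential $\bar W+sL$, whose field strength is
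\beq
(1-s)\bar F+s\,\Phi^\dagger F\Phi-s(1-s)G .
\eeq
Thus Eq.~(\ref{scalarR}) holds with $V+\phi/2$. By the H\"older and Sobolev inequalities it also holds with $V/(1-\delta)$. The algebraic inequalities are unchanged, since the covariant derivative of $\Phi$ is symmetric. Eq.~(\ref{VV}) gains a factor $(1-\delta)^3$, and so
\beq
E>91.9\,(1-\delta)^{3/2}\,\frac fe .
\eeq
The Yang--Mills energy and any non-negative scalar potential only add to this.

For the benchmark $f=500$~GeV and $e=5$ of Ref.~\cite{JR}, Eq.~(\ref{window}) places the ungauged mass between $9.19$ and $10.43$~TeV. In general,
\beq
M>9.19~\mathrm{TeV}\times\frac{f}{500~\mathrm{GeV}}\times\frac5e .
\eeq
At given $e$, an experimental lower limit on $f$ is now a lower limit on the classical mass of every charged configuration. We have not shown that the spherically symmetric solution is the exact minimizer in flat space, and we have not included quantum corrections. Any lighter classical solution of the ungauged model must lie within 11\% of the known one.

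\end{document}
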